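\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbf{C}}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\nT}{\mathbf{T}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Dout}{D_{\mathrm{out}}}
\newcommand{\Dinn}{D_{\mathrm{inn}}}
\newcommand{\Vout}{V_{\mathrm{out}}}

\title{Jet ampleness of double point divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho and Park proved that the double point divisor from outer projection of a smooth projective variety of codimension $e\ge 2$ is very ample unless the variety is a Roth variety. We show that under the same hypothesis it is $(e-1)$-jet ample, and this order is optimal. The main step concerns the double point divisor from inner projection: apart from Noma's exceptional varieties, it is base point free except for one known family of surfaces in $\nP^4$. We also classify the varieties for which it is not big. These results answer two questions of Cho and Park.
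\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\nC$. We fix a non-degenerate smooth irreducible projective variety $X\subseteq\nP^r$ of dimension $n$, codimension $e\ge2$, degree $d$ and sectional genus $g$, with hyperplane class $H$. A general projection of $X$ onto $\nP^n$ ramifies along a divisor of class $R:=K_X+(n+1)H$. A finite birational projection onto a hypersurface in $\nP^{n+1}$ fails to be an isomorphism along a divisor of class
$$
\Dout:=-K_X+(d-n-2)H=(d-1)H-R,
$$
the \emph{double point divisor from outer projection}. The sections arising in this way are called \emph{geometric}, and their span is denoted by $\Vout\subseteq H^0(X,\Dout)$. Mumford \cite[Technical Appendix 4]{BM} showed that $|\Vout|$ is base point free. Ilic \cite[Theorem 4.2]{Il} showed that $\Dout$ is ample unless $X$ is a Roth variety, in which case $\Dout$ is trivial on a line. Answering a question of Ilic, Cho and Park \cite[Theorem 1.1]{CP} proved that $|\Vout|$ is very ample when $X$ is not a Roth variety.

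\medskip

Our first result says that this positivity grows with the codimension. A linear system is \emph{$k$-spanned} if it surjects onto every curvilinear subscheme of length $k+1$. It is \emph{$k$-jet ample} if it surjects onto every subscheme defined by an ideal $\mathfrak m_{p_1}^{k_1}\cdots\mathfrak m_{p_m}^{k_m}$ with distinct points $p_i$ and $\sum k_i=k+1$. The second property implies the first, and for $k=1$ both mean very ampleness.

\begin{theorem}\label{thm:jet}
Assume that $X\subseteq\nP^r$ is not a Roth variety.
\begin{enumerate}
\item The linear system $|\Vout|$ is $(e-1)$-spanned.
\item The divisor $\Dout$ is $(e-1)$-jet ample.
\end{enumerate}
\end{theorem}

The order is optimal for every $e$. Indeed, $\Dout$ is ample and has degree $e-1$ on a line for a quartic del Pezzo surface ($e=2$) and for the rational normal scroll $S(2,e-1)$ ($e\ge3$), so it is not $e$-spanned. Our proof of $(1)$ is independent of \cite{CP}. We specialize the center of projection so that it meets $e-1$ secant lines, and then differentiate with respect to the center.

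\medskip

For $(2)$ we use the \emph{double point divisor from inner projection}
$$
\Dinn:=-K_X+(d-n-e-1)H=\Dout-(e-1)H.
$$
For $x\in X$, let $Y_x\subseteq\nP^{r-1}$ be the closure of the image of the projection of $X$ from $x$. The \emph{inner Segre locus} $\sC(X)$ consists of the points $x$ for which $X\dashrightarrow Y_x$ is not birational. Let $n\ge2$. As in \cite{CP}, \emph{Noma's exceptional varieties} are the Roth varieties, the scrolls over curves, and $v_2(\nP^2)\subseteq\nP^5$. For all other varieties, Noma \cite{N1} proved that $\Bs|\Dinn|$ lies in the finite set $\sC(X)$, so that $\Dinn$ is semiample. He also found that $x\in\sC(X)$ is a base point when $X\subseteq\nP^4$ and $Y_x$ is a smooth quadric surface, and is not one when $Y_x$ is any other rational normal scroll (\cite[Theorem 0.3]{N3}; see \cite[Example 5.2]{CP}). We call a surface of the former kind a \emph{Noma surface}. Cho and Park \cite[Theorem 1.2]{CP} extended Noma's result to all smooth $Y_x$, and asked for the classification in general \cite[Question 5.11]{CP}. We show that there are no further exceptions.

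\begin{theorem}\label{thm:bpf}
Assume that $n\ge2$ and that $X\subseteq\nP^r$ is not one of Noma's exceptional varieties. Then $\Dinn$ is base point free if and only if $X$ is not a Noma surface.
\end{theorem}

The proof in \cite{CP} uses vanishing theorems on $Y_x$. We instead write down a section that does not vanish at $x$. The variety $X$ is defined in the cone over $Y_x$ by one equation of degree $\mu=\deg(X\dashrightarrow Y_x)$. We subtract its Taylor expansions at $m$ general points, take the norm under the projection from these points, and differentiate. This produces a section of $\Dout-m\mu H$, whatever the singularities of $Y_x$ are, provided that the projection contracts no divisor. The construction extends those of Mumford ($m=0$) and Noma ($\mu=1$).

\medskip

Cho and Park also gave three families for which $\Dinn$ is not big \cite[Example 6.4]{CP}, and asked for the full list \cite[Question 6.9]{CP}. They showed that there are no other cases if $n\le3$, or if $e\ge n+1$ and $d$ is large enough \cite[Theorems 1.3 and 1.5]{CP}. We remove all of these restrictions.

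\begin{theorem}\label{thm:big}
Assume that $n\ge2$ and that $X\subseteq\nP^r$ is not one of Noma's exceptional varieties. Then $\Dinn$ fails to be big exactly in the following cases:
\begin{enumerate}
\item $X$ is a del Pezzo variety, i.e., it is linearly normal and $d=e+2$. Here $\Dinn=0$.
\item $n\ge3$, and $X\subseteq\nP^{2n}$ is a member of $|\sO(2)|$ on $\nP(\sO_{\nP^1}\oplus\sO_{\nP^1}(1)^{\oplus n})$, embedded by $\sO(1)$.
\item $n\ge4$, and $X=\nP^1\times Q^{n-1}\subseteq\nP^{2n+1}$ in its Segre embedding.
\end{enumerate}
In cases $(2)$ and $(3)$ we have $\kappa(\Dinn)=n-1$.
\end{theorem}

The approach of \cite{KP,CP} through Siu's criterion requires $g$ to be small. Our new ingredient covers the opposite range.

\begin{theorem}\label{thm:genus}
If $X\subseteq\nP^r$ is not a Roth variety, then $(d-e-1)\Dout-(e-1)gH$ is semiample. In particular, $\Dinn$ is ample whenever $g\ge d-e$.
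\end{theorem}

The last bound is sharp, since $g=d-e-1$ in cases $(1)$ and $(2)$ of Theorem \ref{thm:big}.

\medskip

Section \ref{sec:prelim} contains preliminaries. We prove Theorem \ref{thm:jet} $(1)$ in Section \ref{sec:span}, Theorem \ref{thm:bpf} in Section \ref{sec:bpf}, and Theorem \ref{thm:jet} $(2)$ in Section \ref{sec:jet}. Theorems \ref{thm:big} and \ref{thm:genus} are proved in Section \ref{sec:big}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Jets}
We use the following standard fact.

\begin{lemma}\label{lem:product}
Let $\Sigma=\{p_1,\dots,p_m\}\subseteq X$, and let $M_0,\dots,M_k$ be divisors with no base point in $\Sigma$. Assume that each of $M_1,\dots,M_k$ separates the points of $\Sigma$ and the tangent vectors at them. If $\sum k_i=k+1$, then $H^0(X,\sum M_j)\to\bigoplus\sO_X/\mathfrak m_{p_i}^{k_i}$ is surjective.
\end{lemma}

\begin{proof}
Fix $i$ and $a<k_i$. Take one section of each $M_j$ as follows: $a$ of them vanish at $p_i$ with prescribed differentials, the others do not vanish at $p_i$, and $k_l$ of the latter vanish at $p_l$ for each $l\ne i$. The products give all leading terms of degree $a$ at $p_i$, and lie in $\mathfrak m_{p_l}^{k_l}$ for $l\neq i$.
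\end{proof}

\subsection{Roth varieties and cones}
A \emph{Roth variety} is a smooth member of $|\sO(b)\otimes\rho^*\sO_{\nP^1}(1)|$ on
$$
\rho\colon\nP(\sO^{\oplus2}\oplus\sO(a_1)\oplus\dots\oplus\sO(a_{n-1}))\longrightarrow\nP^1\qquad(a_i,b\ge1),
$$
embedded by $\sO(1)$, or an isomorphic projection of such a variety. We write $\Cone(x,X)\subseteq\nP^r$ for the cone over $Y_x$ with vertex $x$. It has dimension $n+1$. A geometric divisor avoids $x$ if its center avoids $\Cone(x,X)$.

\begin{lemma}\label{lem:cone}
If $X$ is not a Roth variety, then the projection of $X$ from any line has $n$-dimensional image. In particular, no $Y_x$ is a cone, and the cones $\Cone(x,X)$ are pairwise distinct.
\end{lemma}

\begin{proof}
Suppose that the image $W\subseteq\nP^{r-2}$ of the projection from a line $\ell$ has dimension less than $n$. If $\ell\subseteq X$, then all $\Cone(y,X)$ with $y\in\ell$ lie in the cone over $W$ with vertex $\ell$, which has dimension at most $n+1$. A general geometric divisor then avoids $\ell$, so $X$ is a Roth variety by Ilic's theorem.

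If $\ell\not\subseteq X$, then the finite scheme $\ell\cap X$ is curvilinear, hence a local complete intersection in $X$. The exceptional locus of its blow-up is a finite union of copies of $\nP^{n-1}$, each mapping linearly to $\nP^{r-2}$. Every fiber of the blow-up over $W$ has positive dimension, so it meets this locus. Thus $W$ lies in a linear space of dimension $n-1<r-2$, which is absurd.
\end{proof}

\subsection{Inner projections}\label{subsec:inner}
A \emph{scroll} is the birational image of a projective bundle $\nP(\sE)$ over a smooth projective curve $B$ under a morphism given by a subsystem of $|\sO(1)|$. Its \emph{rulings} are the images $F_b$ of the fibers. Every non-linear variety swept out by a one-parameter family of linear divisors is a scroll.

Let $Y\subseteq\nP^{n+c}$ be a non-degenerate irreducible variety of dimension $n\ge2$ and codimension $c\ge1$, possibly singular. Let $y_1,\dots,y_m\in Y$ be general points, where $m\le c$. We use the following results.
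\begin{enumerate}
\item[(a)] $Y\cap\langle y_1,\dots,y_m\rangle=\{y_1,\dots,y_m\}$ as schemes \cite[Lemma 1.2]{N1}.
\item[(b)] If $1\le m\le c-1$, then the projection from $\langle y_1,\dots,y_m\rangle$ contracts no divisor of $Y$, unless $Y$ is a scroll, $v_2(\nP^2)$, or a cone over $v_2(\nP^2)$ \cite[Theorem 3]{N1}.
\item[(c)] If the lines in $Y$ through a general point sweep out a divisor, then $Y$ is a quadric or a scroll (B.~Segre; see \cite{Ro}).
\item[(d)] If $X$ is not a Roth variety, then $\sC(X)$ is finite. If $n\ge2$ and $X$ is not one of Noma's exceptional varieties, then $\Bs|\Dinn|\subseteq\sC(X)$ \cite[Theorems 1 and 2]{N1}.
\end{enumerate}

\subsection{Projections of scrolls}
Suppose that $Y$ as above is a scroll, and let $F_j$ be the ruling through $y_j$. By (a), the linear forms vanishing at $y_1,\dots,y_m$ generate a subsheaf $\sE'\subseteq\sE$ of colength $m$. The projection from these points factors as
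$$
\nP(\sE)\overset{\epsilon}{\dashrightarrow}\nP(\sE')\xrightarrow{\ \pi'\ }\nP^{n+c-m}.
$$
The elementary transformation $\epsilon$ is a morphism off the $y_j$ and an open immersion off the $F_j$. It satisfies $\epsilon^*\sO(1)=\sO(1)$, and its ramification divisor is $\sum F_j$. The morphism $\pi'$ embeds each fiber linearly, and it is generically finite because $\deg\sE'=\deg Y-m>0$.

\begin{lemma}\label{lem:scroll}
Assume that $B$ is irrational, that $c\ge2$, and that two general rulings are disjoint. If $m=c-1$ or $m=c$, then $\pi'$ contracts no divisor.
\end{lemma}

\begin{proof}
A contracted prime divisor $G$ dominates $B$ and meets each fiber in dimension $n-2$. Hence $\pi'(G)$ has dimension $n-2$ and lies in the image of every fiber.

Fix a general $b\in B$. The projection of $Y$ from $F_b$ is non-degenerate in $\nP^c$ and contains an $(n-1)$-plane, so it has dimension at least $2$. Its general linear sections of codimension $1$ and $2$ are therefore non-degenerate. It follows that $M:=\langle F_b,y_1,\dots,y_m\rangle$ is a general linear space of codimension $c+1-m$ containing $F_b$.

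If $m=c-1$, then a general ruling meets $M$ in dimension $n-3$. So its image meets that of $F_b$ in dimension $n-3$, a contradiction. If $m=c$, then the images of the rulings form a pencil of hyperplanes in $\nP^n$. Containing a general ruling imposes $n\ge2$ conditions on the hyperplanes through $F_b$, so $M$ contains no ruling other than $F_b$. Thus $B$ is birational to the pencil, again a contradiction.
\end{proof}

\subsection{Geometric sections}\label{subsec:geom}
The \emph{Jacobian} of sections $\lambda=(\lambda_0,\dots,\lambda_n)$ of a line bundle $M$ on a smooth $n$-fold $U$ is
$$
J_U=\sum_i(-1)^i\lambda_i\,d\lambda_0\wedge\dots\wedge\widehat{d\lambda_i}\wedge\dots\wedge d\lambda_n\in H^0(U,K_U+(n+1)M).
$$
Away from the common zeros of the $\lambda_i$, it defines the ramification divisor of the map to $\nP^n$.

Let $\Lambda'=\{\lambda=0\}\subseteq\nP^r$ be a general $(e-1)$-plane, and let $\pi\colon X\to\nP^n$ be the projection from it. For $y\in X$, let $w_1,\dots,w_{d-1}$ be the other points of its fiber, counted with multiplicity. We represent points by vectors with $\lambda(w_i)=\lambda(y)$. Then $y-w_i$ lies in the vector space $\nC^e$ underlying $\Lambda'$. For a linear form $t$ on $\nC^e$, put
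\begin{equation}\label{eq:st}
s_t(y):=J_X(y)^{-1}\prod_{i=1}^{d-1}t(y-w_i).
\end{equation}
For general $t$, the product is a partial derivative of the equation of the image of $X$ under the projection from $\{t=0\}\subseteq\Lambda'$. By Mumford's identity \cite[Technical Appendix 4]{BM}, $s_t$ is the corresponding geometric section. Since $s_t$ is a polynomial in $t$, all of its values and coefficients belong to $\Vout$.

\section{Higher order spannedness of $|\Vout|$}\label{sec:span}

\begin{proof}[Proof of Theorem \ref{thm:jet} $(1)$]
Let $Z=Z_1\sqcup\dots\sqcup Z_m$, where $Z_i$ is curvilinear of length $k_i$ and supported at $p_i$, and $\sum k_i\le e$. By induction on the length, it suffices to find $s\in\Vout$ which vanishes on $Z_2,\dots,Z_m$ and has order exactly $k:=k_1-1$ at $p:=p_1$ along a smooth curve germ containing $Z_1$. After adding reduced points, we may assume that $\sum k_i=e$.

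\medskip

We first choose the center. By Lemma \ref{lem:cone}, the cones $C_i:=\Cone(p_i,X)$ are distinct. A general $\Lambda'$ meets them transversally in disjoint sets $\Gamma_i$, each spanning $\Lambda'$, and $\pi$ is \'etale over each $\pi(p_i)$. For $y=p_i$, the vectors $y-w$ in \eqref{eq:st} represent the points of $\Gamma_i$. For $i=1$, each point occurs $\mu:=\deg(X\dashrightarrow Y_p)$ times.

As $\Lambda'$ varies, the monodromy group contains every transposition of $\Gamma_1$, acting trivially on the other $\Gamma_i$. To see this, cut the cones by a general $\nP^e$. The monodromy acts on $\Gamma_1$ as the full symmetric group \cite[Chapter III]{ACGH}. The resulting curves have distinct dual hypersurfaces, so a small loop around a general point of the first dual induces one transposition of the required kind. Its conjugates give the others.

Choose a linearly independent set $A$ consisting of $q_1,\dots,q_k\in\Gamma_1$ and of $k_i$ points of $\Gamma_i$ for each $i\ge2$. It spans a hyperplane $\{t_0=0\}$ of $\Lambda'$. This hyperplane contains no further point of $\Gamma_1$, since such a point could be exchanged by monodromy with a point outside the hyperplane. Moreover, the pairs $(A,\Lambda')$ of this type form an irreducible variety, generically finite over the Grassmannian. Hence $A$ is a general point of $C_1^{k}\times\prod_{i\ge2}C_i^{k_i}$.

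Let $t_j$ be a linear form with $t_j(q_j)=1$ that vanishes on $A\setminus\{q_j\}$, and put $t:=t_0+\sum_{j=1}^k u_jt_j$. For $i\ge2$, at least $k_i$ factors of $s_t$ vanish at $p_i$, for all $u$. So the coefficient $s\in\Vout$ of $(u_1\cdots u_k)^{\mu-1}$ in $s_t$ vanishes on $Z_2,\dots,Z_m$.

\medskip

Now let $y(\varepsilon)$ parametrize the curve germ at $p$, and put $v:=y'(0)$. Let $w_{ja}(\varepsilon)$, for $1\le a\le\mu$, be the points of the fiber with $p-w_{ja}(0)=\alpha_{ja}q_j$, where $\alpha_{ja}\ne0$. Let $\ell_j$ be the linear form on $\nP^r$ that extends $t_0$ and vanishes on $\nT_{q_j}C_1$. This tangent space contains the tangent space of $X$ at $w_{ja}(0)$. Therefore
$$
t(y-w_{ja})=\alpha_{ja}u_j+\ell_j(v)\varepsilon+(\text{terms of degree}\ge2\text{ in }u,\varepsilon).
$$
All other factors of $s_t$ are units at $(u,\varepsilon)=(0,0)$. Consequently, for a nonzero constant $\gamma$,
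$$
s(y(\varepsilon))=\gamma\,\varepsilon^k\prod_{j=1}^k\Big(\ell_j(v)\sum_{a=1}^\mu\alpha_{ja}^{-1}\Big)+O(\varepsilon^{k+1}).
$$

It remains to see that the product is nonzero. The point $w_{ja}(0)$ is represented by $q_j-\alpha_{ja}^{-1}p$, so replacing $q_j$ by $q_j+\beta p$ adds $\mu\beta$ to $\sum_a\alpha_{ja}^{-1}$. As $q_j$ is a general point of $C_1$, this sum is nonzero. Next, Lemma \ref{lem:cone} applied to the line $\langle p,v\rangle$ gives $v\notin\nT_{q_j}C_1$. The $e-2$ points of $A\setminus\{q_j\}$ are general points of non-degenerate varieties, so together with $v$ and $\nT_{q_j}C_1$ they span $\nP^r$. Hence $\ell_j(v)\ne0$.
\end{proof}

\section{Base point freeness of $|\Dinn|$}\label{sec:bpf}

In this section, $n\ge2$ and $X$ is not one of Noma's exceptional varieties. We fix $x\in\sC(X)$ and put $Y:=Y_x$, $\delta:=\deg Y$ and $\mu:=\deg(X\dashrightarrow Y)$. Then $\mu\ge2$, $d=\mu\delta+1$ and $\delta\ge e$, and $Y$ has codimension $e-1$.

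\subsection{General framework}
Let $Y'\to Y$ be the normalization, and let $\tau\colon X\setminus\{x\}\to Y'$ be the induced morphism. Choose a linear form $z$ with $z(x)\ne0$. Then $\nP^r\setminus\{x\}$ is the total space of $\sO_{\nP^{r-1}}(1)$ with fiber coordinate $z$, and $X\setminus\{x\}$ embeds as a prime divisor in the total space of $\sO_{Y'}(1)$. Let
$$
P(z)=z^\mu+a_1z^{\mu-1}+\dots+a_\mu
$$
be the minimal polynomial of $z$, where $a_i$ is a rational section of $\sO_{Y'}(i)$. Let $L$ be the smallest effective Weil divisor on $Y'$ bounding the poles of all the $a_i$. Over the smooth locus of $Y'$, the equation of $X$ is $\eta P=0$, where $\eta$ is a local equation of $L$. Cutting with $z=0$ gives $d=\mu\delta+L.H^{n-1}$. Thus $L$ is a prime divisor that maps birationally onto an $(n-1)$-plane. This description is essentially Noma's \cite[Theorem 4]{N2}.

Fix $0\le m\le e-1$ and general points $y_1,\dots,y_m\in Y$. Let $\Lambda=\{\lambda_0=\dots=\lambda_n=0\}\subseteq\nP^{r-1}$ be a general $(e-2)$-plane through them. It meets $Y$ exactly in the reduced points $y_j$. The projection $\pi\colon Y'\dashrightarrow\nP^n$ from $\Lambda$ has degree $k:=\delta-m$, and it becomes a morphism on the blow-up $\widetilde Y$ of $Y'$ at the $y_j$. It maps $L$ birationally onto a hyperplane, which we take to be $\{\lambda_0=0\}$.

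There are forms $b_i$ of degree $i$ on $\nP^{r-1}$ such that
$$
c_i:=a_i-b_i\quad\text{vanishes to order at least $i$ at each of $y_1,\dots,y_m$}.
$$
Indeed, let $t_j$ be a linear form vanishing at $y_l$ exactly when $l\ne j$. The ratios $\lambda_a/t_j$ generate the maximal ideal of $y_j$, so some form of degree $i$ in $t_j,\lambda_0,\dots,\lambda_n$ has the same $(i-1)$-jet at $y_j$ as $a_i$. This form vanishes to order $i$ at the other points, and we take the sum over $j$. Put
$$
Q(z):=z^\mu+\sum_{i=1}^\mu c_iz^{\mu-i},\qquad T:=P-Q=\sum_{i=1}^\mu b_iz^{\mu-i}.
$$
Here $T$ is a form on $\nP^r$ vanishing at $x$, and $Q=-T$ on $X$.

Let $\widehat Y$ be the affine cone over $Y$. Using the norm from $\nC(\widehat Y)$ to $\nC(\lambda)$, define
$$
\Psi(\lambda,z,w):=\lambda_0\operatorname{Nm}\big(Q(z)-w\big).
$$
On $\widetilde Y$, each $c_i$ is a section of $\pi^*\sO(i)$ with at most a simple pole along $L$. So the norm has at most a simple pole along $\{\lambda_0=0\}$, and $\Psi$ is a polynomial. It is homogeneous of degree $\mu k+1$ if $w$ has weight $\mu$. Since $c_i$ has degree $i\ge1$,
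\begin{equation}\label{eq:Psi}
\Psi=\lambda_0(z^\mu-w)^k+(\text{terms of degree}\ge2\text{ in }\lambda).
\end{equation}
Write $\Psi_w$ and $\Psi_{\lambda_0}$ for the partial derivatives, and let $J_X$ be the Jacobian of $\lambda$ on $X$. We define
$$
\Theta:=\Psi_w(\lambda,z,Q(z)),\qquad s:=\frac{\big(\Theta\cdot P'(z)\big)|_X}{J_X}.
$$
The numerator has degree $\mu k=d-1-m\mu$. Hence $s$ is a rational section of $\Dout-m\mu H$.

\begin{lemma}\label{lem:atx}
The section $s$ is regular and nonzero at $x$.
\end{lemma}

\begin{proof}
Set $z=1$. Then $x$ is the origin, $\widehat Y$ is the affine part of $\Cone(x,X)$, and $P,Q,T$ are rational functions on $\widehat Y$. Put $Z:=\{\Psi(\lambda,1,w)=0\}\subseteq\nC^{n+2}$. By \eqref{eq:Psi}, $Z$ is smooth at the origin $o$, with local coordinates $\lambda_1,\dots,\lambda_n,w$, and it contains the $w$-axis.

The map $\phi:=(\lambda,Q)\colon\widehat Y\dashrightarrow Z$ is birational. Indeed, $\Psi(\lambda,1,w)=h(\lambda)\Psi_0^{\,l}$, where $\Psi_0$ is the irreducible equation of the image and $l=\deg\phi$. The leading coefficient in $w$ is $\pm\lambda_0$. If $h$ were nonconstant or $l>1$, then $\Psi_0$ would have constant leading coefficient, and $Q$ would be integral over $\nC[\lambda]$. But $Q$ has a pole along the cone over $L$.

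We claim that $T$, viewed on $Z$, is regular at $o$ and vanishes on the $w$-axis. On the cone over a small analytic neighborhood $U_j$ of $y_j$, we have $|c_i|\le C|\lambda|^i$. So $|Q-1|\le C'|\lambda|$ there when $|\lambda|\le1$. Hence the points of $\widehat Y$ that are mapped close to $o$ lie outside these cones. Outside them, compactness shows that every linear form on $\nP^{r-1}$ is bounded by a multiple of $|\lambda|$. Thus $|T|\le C''|\lambda|$ on a dense open subset of a neighborhood of $o$, and the claim follows from Riemann's extension theorem.

Let $\partial$ be the vector field $\partial/\partial w$ in the above coordinates on $Z$. As $P=w+T$, the function $\xi:=\Psi_{\lambda_0}\,\partial P$ is a unit at $o$. With $\omega:=d\lambda_1\wedge\dots\wedge d\lambda_n$, the relation $d\Psi=0$ on $Z$ gives
$$
\xi\,d\lambda_0\wedge\omega=-\Psi_w\,dP\wedge\omega.
$$
Pull this identity back to $\widehat Y$, contract it with the Euler vector field, and restrict it to $X$, on which $P=0$. The Euler derivative of $P$ is $\sum ia_i$, which equals $-P'(1)$ on $X$. We obtain $\xi J_X=\Theta P'(1)\,\omega$, that is, $s=\xi\,\omega^{-1}$.

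Finally, $\phi|_X=(\lambda,-T)$ is regular at $x$ and maps $x$ to $o$, so $\xi|_X$ is a unit at $x$. The map $\lambda|_X$ is an immersion at $x$, because $\Lambda$ avoids the $(n-1)$-plane of tangent directions at $x$, which lies in $Y$. Since $d\lambda_0=0$ on the tangent space of $Z$ at $o$, the form $\omega$ generates $\omega_X$ at $x$.
\end{proof}

Next, let $D\subseteq X$ be a prime divisor not containing $x$. The projection from $x$ is finite on $D$, so $\tau(D)$ is a prime divisor. The ramification divisor of $\tau$ is defined by $\eta P'(z)$. Thus at the generic point of $D$,
\begin{equation}\label{eq:local}
s=(\text{unit})\cdot\frac{\Theta}{\eta\,J_{Y'}}.
\end{equation}

\begin{lemma}\label{lem:divisors}
$(1)$ Let $U$ be a smooth variety birational to $Y$ on which $\pi$ is a morphism. If $D'\ne L$ is a prime divisor of $U$ not contracted by $\pi$, then $\Theta/J_U$ is regular along $D'$, as a polynomial in $z$.

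$(2)$ If $\tau(D)$ is not contracted by $\pi$, then $s$ is regular along $D$.
\end{lemma}

\begin{proof}
In $(2)$, put $D':=\tau(D)$. Over a general point of the divisor $\pi(D')$, the variety $\widetilde Y$ is smooth and finite over $\nP^n$. In particular, $D'$ appears as a divisor on $\widetilde Y$. Dehomogenize by some $\lambda_a$ that does not vanish at this point. Choose analytic coordinates in which $D'=\{u=0\}$ and $\pi(u,v)=(u^p,v)$, so that the Jacobian is a unit times $u^{p-1}$. We have
$$
\Theta=-\lambda_0\prod_{\sigma}(Q^\sigma-Q),
$$
where the $Q^\sigma$ are the values of $Q$ at the other $k-1$ points of the fiber. Among these points are the $p-1$ points $(\zeta u,v)$ with $\zeta^p=1$ and $\zeta\ne1$.

Suppose that $D'\ne L$. Each of these $p-1$ points contributes a factor $O(u)$. The remaining factors are bounded, except for those coming from points near $L$, whose product is $O(1/\lambda_0)$. Hence $\Theta=O(u^{p-1})$. This proves $(1)$, and by \eqref{eq:local} it also proves $(2)$ in this case.

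Suppose that $D'=L$. Then we may take $\eta=u$, and $\lambda_0$ is a unit times $u^p$. At a point $(u,v,z)$ of $X$ near a general point of $D$, the holomorphic function $uP$ vanishes. Its value at $(\zeta u,v,z)$ is therefore $O(u)$. So all the $Q^\sigma=P^\sigma-T^\sigma$ are bounded on $X$, as is $Q=-T$. Hence $\Theta=O(u^p)$ on $X$, and \eqref{eq:local} applies.
\end{proof}

The two lemmas account for all prime divisors of $X$, and give the following.

\begin{proposition}\label{prop:section}
If $\pi$ contracts no divisor of $Y'$, then $x\notin\Bs|\Dout-m\mu H|$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:bpf}}
Noma surfaces have a base point by \cite[Theorem 0.3]{N3}, so assume that $X$ is not one of them. We may assume that $X$ is linearly normal. Otherwise, $X$ is an isomorphic projection of a linearly normal variety $X'$ of codimension $e'>e$, and $\Dinn=\Dinn(X')+(e'-e)H$. If $X'=v_2(\nP^2)$, this is the class of a line in $\nP^2$. If not, then the linearly normal case applies to $X'$.

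By Subsection \ref{subsec:inner} (d), it suffices to show that $x\in\sC(X)$ is not a base point. Recall that $Y$ is not a cone, and that it contains an $(n-1)$-plane.

\medskip

\noindent\emph{Case 1: $Y$ is not a scroll.} Suppose that $e\ge3$, and take $m=e-2$. Then $\pi$ is the projection from $y_1,\dots,y_m$, followed by a finite projection. Since $v_2(\nP^2)$ contains no line, $\pi$ contracts no divisor by Subsection \ref{subsec:inner} (b).

Suppose that $e=2$, and take $m=1$. The hypersurface $Y$ is not a quadric, because a smooth quadric containing a linear divisor is a surface scroll. So $\pi$ contracts no divisor by Subsection \ref{subsec:inner} (c).

In both cases $m\mu\ge e-1$, and Proposition \ref{prop:section} shows that $x\notin\Bs|\Dinn|$.

\medskip

From now on, $Y$ is a scroll over a curve $B$. A curve contracted by $\nP(\sE)\to Y$ would give a common point of all the rulings. As $Y$ is not a cone, this map is finite, and $Y'=\nP(\sE)$. For a general $b\in B$, the preimage $X_b$ of $F_b$ is the hypersurface $P=0$ of degree $\mu$ in the $n$-plane $\Pi_b:=\langle x,F_b\rangle$. It does not contain $x$.

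\begin{lemma}\label{lem:interpolation}
Assume that $e\ge3$ and that $e-1$ general rulings $F_{b_j}$ are pairwise disjoint. Then there is a form of degree $N:=(\mu-1)(e-1)$ that vanishes on all the $X_{b_j}$ but not at $x$.
\end{lemma}

\begin{proof}
Let $\sum_{i<\mu}q_{ij}z^i$ be the remainder of $z^N$ on division by $P|_{F_{b_j}}$. Here $q_{ij}$ is a form on $F_{b_j}$ of degree
$$
N-i\ge(\mu-1)(e-2)\ge e-2\ge1.
$$
Forms of any degree $\ge e-2$ can be prescribed independently on $e-1$ pairwise disjoint linear spaces, since the linear forms vanishing on one space restrict onto all linear forms of another. Choose forms $q_i$ on $\nP^{r-1}$ restricting to $q_{ij}$ for all $j$, and take $z^N-\sum q_iz^i$.
\end{proof}

\noindent\emph{Case 2: $B=\nP^1$.} This case is due to Noma \cite{N3}, and we include a short proof. Since $X$ is linearly normal, $Y$ is a smooth rational normal scroll of degree $\delta=e$. We have $e\ge3$, because $X$ is not a Noma surface. Let $f$ be the class of a ruling. Adjunction in the total space of $\sO_Y(1)$ gives
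$$
\Dinn=NH-\tau^*\big((e-2)f+L\big)\quad\text{on }X\setminus\{x\},
$$
with $N$ as above. If $L$ is a ruling, Lemma \ref{lem:interpolation} provides the required section.

Otherwise $Y$ is the surface $S(1,e-1)$, and $L$ is its directrix. A general member $G$ of $|(e-2)f+L|=|H-f|$ is a rational normal curve disjoint from $L$. The sections $a_i|_G$ extend to forms on $\nP^{r-1}$. We obtain a form of degree $\mu\le N$ that vanishes on $\tau^*G$ but not at $x$, and hence the required section.

\medskip

\noindent\emph{Case 3: $B$ has genus $h\ge1$.} Then $L$ is a ruling, and $X\to B$ is a morphism with general fibers $X_b$.

We claim that two general rulings are disjoint. If not, fix a general $b$. For general $b'$, the linear space $\Pi_b\cap\Pi_{b'}$ has positive dimension and meets $X_b$ and $X_{b'}$ in disjoint hypersurfaces. So it is a line meeting $X_{b'}$. Hence $X\cap\Pi_b$ contains an irreducible curve $\Gamma$ dominating $B$. Computing in $\Pi_b$, we find $\Gamma.X_b=\mu\deg\Gamma$. Thus $\Gamma$ meets a general fiber $X_{b'}$ in more than $\deg\Gamma$ points, all lying on the line $\Pi_b\cap\Pi_{b'}$. This forces $\Gamma$ to be that line, which is impossible as $h\ge1$.

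Next, we claim that $e\ge3$. If $e=2$, then the disjointness of the rulings forces $n=2$. The surface $X$ is a divisor of numerical class $\mu H+f$ in $\nP(\sO_B\oplus\sE)$, where $f$ is a fiber. Therefore
$$
c(N_{X/\nP^4})=(1+\mu H+f)\Big((1+H)^2\big(1+(2h-2)f\big)+\delta f(1+H)\Big).
$$
On $X$ we have $H^2=\mu\delta+1$ and $H.f=\mu$. The self-intersection formula $d^2=c_2(N_{X/\nP^4})$ becomes
$$
(2\mu+4)h=\mu(\delta-1)(\delta-2).
$$
Hence $\delta\ge3$, and $h\ge(\delta-1)(\delta-2)/4>(\delta-2)^2/4$. The rulings of $Y\subseteq\nP^3$ form a curve of degree $\delta$ and geometric genus $h$ on the Pl\"ucker quadric. By Castelnuovo's bound \cite[Chapter III]{ACGH}, it is a plane curve. Its plane lies in the quadric because $\delta\ge3$. Then any two rulings meet, a contradiction.

Now take $m=e-1$, and let $F_{b_j}$ be the ruling through $y_j$. By Lemma \ref{lem:scroll}, the morphism $\nP(\sE')\to\nP^n$ contracts no divisor. So $\Theta/J_{\nP(\sE')}$ is regular off the ruling $L$, by Lemma \ref{lem:divisors} $(1)$. The ramification divisor of $\epsilon$ is $\sum F_{b_j}$, so $\Theta/J_{Y'}$ has at most simple poles along the $F_{b_j}$. These are the only divisors of $Y'$ contracted by $\pi$. By \eqref{eq:local} and Lemmas \ref{lem:atx} and \ref{lem:divisors}, $s$ is regular and nonzero at $x$, and its poles are bounded by $\sum X_{b_j}$. Multiplying $s$ by the form in Lemma \ref{lem:interpolation} gives a regular section of
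$$
\Dout-(e-1)\mu H+(\mu-1)(e-1)H=\Dinn
$$
that does not vanish at $x$. This completes the proof. \qed

\section{Jet ampleness of $\Dout$}\label{sec:jet}

\begin{proof}[Proof of Theorem \ref{thm:jet} $(2)$]
If $n=1$ or $e=2$, the assertion follows from Theorem \ref{thm:jet} $(1)$. So let $n\ge2$ and $e\ge3$. If $X$ is not one of Noma's exceptional varieties, apply Theorem \ref{thm:bpf} and Lemma \ref{lem:product} to $\Dout=\Dinn+(e-1)H$. If $X=v_2(\nP^2)$, then $e=3$ and $\Dout$ corresponds to $\sO_{\nP^2}(3)$. If $X$ is a rational scroll with ruling $F$, then $\Dout=(d-2)(H-F)$. This is ample by Ilic's theorem, so $H-F$ is very ample, and we conclude since $d-2\ge e-1$.

\medskip

It remains to treat a smooth scroll $X=\nP(\sE)$ over an irrational curve $B$. We first observe that an $n$-plane $\Pi$ containing a ruling $F_b$ meets only finitely many rulings. Otherwise $X\cap\Pi$ contains an irreducible curve $\Gamma$ dominating $B$, with $\Gamma.F_b=\deg\Gamma$. Any other ruling is disjoint from the hyperplane $F_b$ of $\Pi$, so it meets $\Pi$ in at most one point. Thus $\Gamma$ is a line, which is impossible.

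This has two consequences. First, a general ruling avoids a given tangent space and a given secant line of $X$. Second, $\sC(X)=\varnothing$, because $X\cap\langle p,F_b\rangle$ is the union of $F_b$ and finitely many points for any $p\notin F_b$.

Fix a finite set $\Sigma\subseteq X$. Take general points $x_1,\dots,x_{e-1}\in X$, lying on rulings $F_1,\dots,F_{e-1}$. By the first consequence, each $|H-F_j|$ has no base point in $\Sigma$, and it separates the points of $\Sigma$ and the tangent vectors at them.

Consider the morphism $\pi'\colon\nP(\sE')\to\nP^{n+1}$ given by the projection from $x_1,\dots,x_{e-1}$. Let $p\in\Sigma$. The second consequence and Subsection \ref{subsec:inner} (a), applied to $Y_p$, show that $\langle p,x_1,\dots,x_{e-1}\rangle$ meets $X$ exactly in these $e$ reduced points. So $\pi'$ is birational onto a hypersurface of degree $d-e+1$, and it is an isomorphism over a neighborhood of $\pi'(p)$. It contracts no divisor by Lemma \ref{lem:scroll}. The birational double point formula \cite[Lemma 10.2.8]{La} now gives an effective divisor of class $(d-e-n-1)H-K_{\nP(\sE')}$ that avoids $\Sigma$. Its pullback under $\epsilon$ has class $\Dinn+\sum F_j$. We conclude by applying Lemma \ref{lem:product} to
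\[
\Dout=\Big(\Dinn+\sum_{j=1}^{e-1}F_j\Big)+\sum_{j=1}^{e-1}(H-F_j).\qedhere
\]
\end{proof}

\section{Bigness of $\Dinn$}\label{sec:big}

\subsection{The case of large sectional genus}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
If $d=e+1$, then $g=0$ and there is nothing to prove. So let $d\ge e+2$. With the notation of Subsection \ref{subsec:geom}, define
$$
\Delta(y):=\prod_{1\le i_1<\dots<i_e\le d-1}\det(y-w_{i_1},\dots,y-w_{i_e})^2.
$$
This expression is symmetric in the $w_i$ and locally bounded, so it is a section of $2e\binom{d-1}{e}H$. Fix $y\notin\sC(X)$. For general $\Lambda'$, the vectors $y-w_i$ represent the $d-1$ distinct points of $\Lambda'\cap\Cone(y,X)$. These are in linearly general position, so $\Delta(y)\ne0$.

A general projection is simply branched in codimension one, as one sees on a general curve section. Its branch divisor has degree $2g-2+2d$ and pulls back to $2R_0+R_1$. Here $R_0\in|R|$ is the ramification divisor, and $R_0+R_1$ is reduced.

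Near a general point of $R_0=\{u=0\}$, one vector $y-w_i$ is $O(u)$. So $\Delta$ vanishes to order at least $2\binom{d-2}{e-1}$ along $R_0$. Near a general point of $R_1=\{u=0\}$, one difference $w_i-w_j$ is $O(|u|^{1/2})$. So $\Delta$ vanishes to order at least $\binom{d-3}{e-2}$ along $R_1$. Therefore the linear system of
$$
2e\binom{d-1}{e}H-2\binom{d-2}{e-1}R-\binom{d-3}{e-2}\big((2g-2+2d)H-2R\big)
$$
has no base point outside $\sC(X)$. Dividing this class by $\frac{2}{d-2}\binom{d-2}{e-1}$ gives
$$
\big((d-1)(d-2)-(e-1)(g+d-1)\big)H-(d-e-1)R=(d-e-1)\Dout-(e-1)gH.
$$
As $\sC(X)$ is finite, this divisor is semiample by the Zariski--Fujita theorem \cite[Remark 2.1.32]{La}. Adding $(e-1)(g-d+e+1)H$ to it yields $(d-e-1)\Dinn$, which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:big}}
In cases $(2)$ and $(3)$, $X$ is a quadric fibration over $\nP^1$ of degree $2n$. If $F$ is a fiber, then $\Dinn=(d-e-2)(H-F)$; see \cite[Example 6.4]{CP}. Since $(H-F)^n=0$ and $(H-F)^{n-1}.H=2$, we have $\kappa(\Dinn)=n-1$.

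Conversely, assume that the semiample divisor $\Dinn$ is not big and that $X$ is not a del Pezzo variety. Then $X$ is linearly normal, since otherwise $\Dinn$ is ample by the reduction at the start of the proof of Theorem \ref{thm:bpf}. Varieties of minimal degree are exceptional, so $t:=d-e-2\ge1$. The adjoint divisor $A:=K_X+(n-1)H$ is base point free \cite[Theorem 1.4]{Io1}, and $\Dinn=tH-A$. Theorem \ref{thm:genus} gives $g\le t+1$, that is,
$$
A.H^{n-1}=2g-2\le2t.
$$

We now use the nefness of $A$ and $\Dinn$ as in Siu's criterion (cf. \cite[Section 6]{CP}). Since $\Dinn^n=0$,
$$
t^nd=\sum_{i=0}^{n-1}A.\Dinn^{\,i}.(tH)^{n-1-i}.
$$
The terms are non-increasing in $i$, and the first two differ by $t^{n-2}A^2.H^{n-2}$. Hence
\begin{equation}\label{eq:siu}
t^2d+A^2.H^{n-2}\le nt(2g-2)\le2nt^2.
\end{equation}
In particular, $d\le2n$.

If $X$ had Picard number one, then $\Dinn$ would be numerically trivial, and $td=2g-2\le2t$, which is absurd. By the Barth--Larsen theorem \cite[Corollary 3.2.3]{La}, we get $e\ge n-1$. So either $d\le r$, or $d=2n$ and $e=n-1$.

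\medskip

Suppose that $d=2n$ and $e=n-1$. Then $n\ge3$, and \eqref{eq:siu} gives $g=t+1=n$ and $A^2.H^{n-2}=0$. Thus the adjunction mapping is a hyperquadric fibration over a curve \cite[Proposition 1.11]{Io1}. This curve is $\nP^1$, as $H^1(X,\sO_X)=0$ by Barth's theorem. The pushforward $\sE$ of $\sO_X(1)$ is globally generated of rank $n+1$, and $X$ is a divisor of class $2H+bF$ in $\nP(\sE)$ (see \cite[Section 4]{Io2}). With $a:=\deg\sE$, we have $d=2a+b$ and $g=a+b-1$. So $a=n-1$ and $b=2$.

It follows that $\sE$ has two trivial summands. The corresponding surface $\nP^1\times\nP^1\subseteq\nP(\sE)$ is mapped onto a line by $|H|$. Its intersection with $X$ contains a divisor of bidegree $(2,2)$, which cannot embed in a line. This is a contradiction.

\medskip

Therefore $d\le r$. Ionescu's theorem \cite[Section 2]{Io2} lists all linearly normal manifolds with $d\le r$ and $b_2\ge2$. Apart from del Pezzo varieties and scrolls over $\nP^1$, those with $d\le2n$ are:
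\begin{enumerate}
\item[(i)] the Segre embedding of $\nP^2\times\nP^3$;
\item[(ii)] the members of $|2H+F|$ on $\nP(\sO_{\nP^1}^{\oplus2}\oplus\sO_{\nP^1}(1)^{\oplus n-1})$;
\item[(iii)] the varieties in cases $(2)$ and $(3)$ of the theorem.
\end{enumerate}
In (i), $\Dinn$ has bidegree $(1,2)$ and is ample. The varieties in (ii) are Roth varieties. This leaves (iii). \qed

\medskip

We have proved jet ampleness for the complete linear system $|\Dout|$, but only the separation of curvilinear subschemes for $|\Vout|$. The two properties agree when $n=1$ or $e=2$. In general we do not know the answer to the following.

\begin{question}
If $X\subseteq\nP^r$ is not a Roth variety, is $|\Vout|$ itself $(e-1)$-jet ample?
\end{question}

\end{document}
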